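\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\mathcal{D}}
\newcommand{\FK}{\mathcal{FK}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\DSn}{\D(\Sn_3)}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
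\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Iterated tensor products over the double of $\FK_3$]{Iterated tensor products of simple modules over the Drinfeld double of the Fomin--Kirillov algebra $\FK_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pogorelsky and Vay decomposed the tensor product of two simple modules over the Drinfeld double of $\FK_3\#\Bbbk\Sn_3$. We solve the problem for any number of factors. The non-projective indecomposable summands form a two-parameter family with the fusion rules of $SL_2\times\mathbb{G}_m$, and each of them is simple or has Loewy length three. We give closed formulas for their layers and for all the projective summands of their tensor products.
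\end{abstract}

\maketitle

\section{Introduction}

The simple modules over a Hopf algebra generate a tensor subcategory, whose indecomposable objects are the summands of their iterated tensor products. For the Drinfeld doubles of the Taft algebras every such summand is simple or projective, see e.g.\ \cite{EGST}, and discarding the projective ones leaves a fusion category.

Pogorelsky and Vay \cite{PV} asked whether this persists for the Drinfeld double $\D$ of $\FK_3\#\Bbbk\Sn_3$, where $\FK_3$ is the $12$-dimensional Fomin--Kirillov algebra. There are eight simple $\D$-modules \cite{PV2}. Four of them are projective, and the others are
\[
\one=\fL(\e),\qquad E=\fL(e,\rho),\qquad F=\fL(\tau,0),\qquad X=\fL(\sigma,-),
\]
of dimensions $1$, $7$, $7$ and $10$. The main theorem of \cite{PV} decomposes the product of \emph{two} simple modules. It exhibits indecomposable summands $\fA$, $\fB$, $\fB^*$, $\fC$, $\fC^*$ which are neither simple nor projective, so it cannot be iterated. Moreover, $\D$ is wild \cite{PV}, and there is no list of indecomposable modules in which to look for further summands.

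Later work deals with the simple modules of other doubles over non-abelian groups \cite{GV,FG} and with the Green rings of some liftings of $\FK_3$ \cite{V2}. We know of no description of the summands of longer products over $\D$. Such a description is the purpose of this article.

\medskip

All modules will be graded, and each simple module is shifted so that its degrees are symmetric about $0$. Multiplicities are Laurent polynomials in the shift $t$. Put $z=t+t^{-1}$ and $[k]=(t^k-t^{-k})/(t-t^{-1})$. For $k\geq0$ and $n\in\Z$, let $\nu=1$ if $n+k$ is even and $\nu=0$ otherwise, and set
\begin{equation}\label{eq:r}
\begin{split}
r_{2k-1,n}&=[k]\,\frac{(t^k+t^{-k})(t^n+t^{-n})-z(t^\nu+t^{-\nu})}{z(z^2-4)},\\
r_{2k,n}&=r_{2k-1,n}+r_{2k+1,n}.
\end{split}
\end{equation}

\begin{theorem}\label{teo:main}
The non-projective indecomposable summands of the tensor products of simple $\D$-modules form a family $\fT(m,n)$, with $m\geq0$ and $n\in\Z$. They are pairwise non-isomorphic, even as ungraded modules, and satisfy the following.
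\begin{enumerate}
\item[(a)] Up to a projective summand,
\[
X^{\ot m}\ot E^{\ot i}\ot F^{\ot j}\simeq\bigoplus_{0\leq l\leq m/2}\left(\tbinom{m}{l}-\tbinom{m}{l-1}\right)\fT(m-2l,i-j).
\]
\item[(b)] $\fT(0,0)=\one$, $\fT(0,1)=E$, $\fT(0,-1)=F$ and $\fT(1,0)=X$. Every other $\fT=\fT(m,n)$ has Loewy length three. Its radical and socle filtrations agree and have layers $\fT_\out$, $\fT_\md$, $\fT_\out$. For $m$ odd,
\begin{align*}
\fT_\out&=r_{m,n}\one\oplus r_{m,n-1}E\oplus r_{m,n+1}F,\\
\fT_\md&=(r_{m,n+2}+z\,r_{m,n-1})X.
\end{align*}
For $m$ even,
\begin{align*}
\fT_\out&=r_{m,n}X,\\
\fT_\md&=(r_{m,n+2}-z\,r_{m,n+1}+[3]r_{m,n})\one\oplus r_{m,n+1}E\oplus r_{m,n-1}F.
\end{align*}
\item[(c)] With the projective module $\Pi$ given explicitly in Proposition \ref{prop:Pi},
\[
\fT(m,n)\ot\fT(m',n')\simeq\Pi\oplus\bigoplus_{l=0}^{\min(m,m')}\fT(m+m'-2l,n+n').
\]
\item[(d)] Modulo negligible morphisms, the category generated by the ungraded simple modules is tensor equivalent to $\operatorname{Rep}(SL_2\times\mathbb{G}_m)$.
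\end{enumerate}
\end{theorem}

A product with a projective factor is projective, and its summands can be read from its graded character \cite{V}. Hence the theorem decomposes every tensor product of simple modules completely. Table \ref{tab:dim} locates the modules of \cite{PV} in the family. All the dimensions are given in Remark \ref{obs:dim}.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
 & $n=0$ & $n=\pm1$ & $n=\pm2$ & $n=\pm3$\\ \hline
$m=0$ & $1$ ($\one$) & $7$ ($E,F$) & $37$ ($\fB,\fB^*$) & $79$\\
$m=1$ & $10$ ($X$) & $34$ ($\fC,\fC^*$) & $70$ & $154$\\
$m=2$ & $51$ ($\fA$) & $81$ & $159$ & $297$\\
$m=3$ & $128$ & $140$ & $248$ & $380$
\end{tabular}
\medskip
\caption{Dimensions of the first modules $\fT(m,n)$.}\label{tab:dim}
\end{table}

We point out three consequences.
\begin{itemize}
\item[$\circ$] A summand of quantum dimension zero is projective if it is indecomposable.
\item[$\circ$] The simple modules do not generate a fusion category in any quotient by a tensor ideal.
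\item[$\circ$] It was observed in \cite{PV} that $\fA$, $\fB$ and $\fC$ have simple and isomorphic head and socle. The isomorphism holds for every $\fT(m,n)$, but no new summand has simple head.
\end{itemize}

The main difficulty is to show that enough projective modules split off. We do this by a positivity argument. We construct an indefinite Hermitian form on each tensor product of simple modules, and prove by induction that, on the non-projective part, it is definite on certain weight spaces. In the inductive step, definiteness produces projective summands. A count of negative directions then shows that these summands account for all the indefiniteness.

Several tools are borrowed. Signature characters come from the work of Vogan \cite{Vo}, and Hermitian forms twisted by an $R$-matrix were used for quantum groups by Kirillov \cite{K} and Wenzl \cite{W}. We also use a trace argument of Benson and Carlson \cite{BC} and a functor modelled on that of Duflo and Serganova \cite{DS}. Part (d) is analogous to results of Heidersdorf and Weissauer on $GL(n|n)$ \cite{HW}, which describe tensor products up to negligible summands.

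Section \ref{sec:pre} collects the results that we quote. We introduce the forms in Section \ref{sec:forms} and carry out the induction in Section \ref{sec:step}. Theorem \ref{teo:main} is proved in Section \ref{sec:summands}. The appendix computes the forms on the products of weights.

\section{Preliminaries}\label{sec:pre}

We take $\Bbbk=\mathbb{C}$. Since $\D$ and its simple modules are defined over $\overline{\mathbb{Q}}$, Theorem \ref{teo:main} then follows over any algebraically closed field of characteristic zero.

\subsection{The Drinfeld double}
The letters $a,b$ denote transpositions, and we set $\sigma=(12)$, $\gamma=(123)$. The double $\DSn$ is generated by the elements $g\in\Sn_3$ and the dual idempotents $\delta_g$, with $\delta_hg=g\delta_{g^{-1}hg}$. By \cite[\S1.1]{PV2}, $\D$ is generated by $\DSn$ and elements $x_a$, $y_a$. The relations are
\begin{equation}\label{eq:rel1}
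\begin{gathered}
x_a^2=0,\qquad\sum_{ab=\gamma}x_ax_b=\sum_{ab=\gamma^{-1}}x_ax_b=0,\\
gx_a=\sgn(g)x_{gag^{-1}}g,\qquad\delta_hx_a=x_a\delta_{ah},
\end{gathered}
\end{equation}
the same ones with $y$ in place of $x$, and
\begin{equation}\label{eq:rel2}
y_{aba}x_a+x_ay_b=\delta_{a,b}-af_{b,a},\quad\text{where } f_{b,a}=\sum_{gag^{-1}=b}\sgn(g)\delta_g.
\end{equation}
Moreover, $\DSn$ is a Hopf subalgebra and
\[
\Delta(x_a)=x_a\ot1+a\ot x_a,\qquad\Delta(y_a)=y_a\ot1+\sum_g\delta_g\ot g^{-1}y_ag.
\]

The $x_a$ and the $y_a$ generate two copies $\BV(V)$ and $\BV(\overline V)$ of $\FK_3$, and $\D\simeq\BV(V)\ot\DSn\ot\BV(\overline V)$. Their top components are spanned by monomials $x_{top}$ and $y_{top}$ of length $4$, which commute with $\DSn$. We grade $\D$ by $\deg x_a=-1$ and $\deg y_a=1$. It is quasitriangular, and spherical with pivot $\sgn=\sum_g\sgn(g)\delta_g$ \cite[\S2.1]{PV}.

Modules are finite-dimensional and graded, and morphisms preserve degrees. We write $N(i)$ for the component of degree $i$, and $N[i]=t^iN$ for the shift raising degrees by $i$. An indecomposable graded module is indecomposable as an ungraded module, and its grading is unique up to shift and isomorphism \cite{GG}.

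\subsection{Weights and simple modules}
The \emph{weights} are the simple $\DSn$-modules. We abbreviate the labels of \cite{PV} as
\begin{gather*}
\e=(e,+),\quad\e'=(e,-),\quad\rho=(e,\rho),\quad p=(\sigma,+),\quad v=(\sigma,-),\\
\tau=(\tau,0),\quad\tau_1=(\tau,1),\quad\tau_2=(\tau,2).
\end{gather*}
The first three are the simple $\Sn_3$-modules, placed in $\Sn_3$-degree $e$. The weights $p$, $v$ and $\tau$ have bases $\mm{g}$, where $\mm{g}$ has $\Sn_3$-degree $g$ and $g$ runs over the transpositions for $p$, $v$ and over the $3$-cycles for $\tau$. The group acts by conjugation, twisted by the sign in the case of $v$. Finally, $\tau_1$ and $\tau_2$ correspond to the two non-trivial characters of $\la\gamma\ra$.

The graded characters of the simple modules are $\ch\one=\e$,
\begin{gather*}
\ch E=\rho t+p+\tau t^{-1},\quad\ch F=\tau t+p+\rho t^{-1},\quad\ch X=vt+\tau_1+\tau_2+vt^{-1},\\
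\ch\fL(\lambda)=\lambda\cdot(\e t^2+vt+\tau_1+\tau_2+vt^{-1}+\e t^{-2}),\qquad\lambda\in\{\e',p,\tau_1,\tau_2\}.
\end{gather*}
We have $E^*\simeq F$ and $X^*\simeq X$. The four modules in the second line are projective. The modules $\one,E,F,X$ lie in the principal block, and $N_\pr$ denotes the component of a module $N$ in this block.

We say that the shifts of $\one$, $E$, $F$ have \emph{parity} $0$ and those of $X$ have parity $1$. The parity of $L$ is denoted $|L|\in\Z/2$. Simple modules of equal parity have no non-trivial extensions \cite[Lemma 3.1]{PV}. Put $N_\lambda=\Hom_{\DSn}(\lambda,N)$, with the grading inherited from $N$, and
\[
N^{0}=N_\e\oplus N_\rho\oplus N_\tau,\qquad N^{1}=N_v.
\]
For a simple module $L$ in the principal block, $L^\pi=0$ if $\pi\neq|L|$. The dimension of $L^{|L|}$ is $1$ for $\one$, and it is $2$ for $E$, $F$ and $X$. In particular,
\begin{equation}\label{eq:ss}
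\text{if $N=N_\pr$ and $N^\pi=0$ for some $\pi$, then $N$ is semisimple.}
\end{equation}

\subsection{Verma modules and projective modules}
Let $\fM(\lambda)\simeq\BV(V)\ot\lambda$ be the Verma module with highest weight $\lambda$ in degree $2$. It is projective over the Hopf subalgebra $\BV(V)\#\DSn$. Its head and socle are simple, and the socle is generated by the lowest weight $x_{top}\ot\lambda$ \cite[Theorems 3 and 4]{PV2}. In the Grothendieck group we have, by \cite[\S2.6]{PV},
\begin{equation}\label{eq:verma}
\begin{aligned}
\fM(\e)&=(t^2+t^{-2})\one+X,&\fM(\rho)&=tE+X+t^{-1}F,\\
\fM(v)&=zX+z\one+E+F,&\fM(\tau)&=tF+X+t^{-1}E.
\end{aligned}
\end{equation}

The projective cover $\fP(L)$ of a simple module $L$ is also its injective hull, and a projective module is determined by its class in the Grothendieck group. See \cite{V} and \cite[\S5]{PV} for these facts and for BGG reciprocity, which gives the classes
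\begin{equation}\label{eq:P}
\begin{aligned}
\fP(\one)&=([5]+3)\one+zE+zF+2[3]X,\\
\fP(E)&=z\one+3E+[3]F+2zX,\qquad\fP(F)=z\one+[3]E+3F+2zX,\\
\fP(X)&=2[3]\one+2zE+2zF+([3]+4)X.
\end{aligned}
\end{equation}

Let $\PHom$ denote the space of morphisms which factor through a projective module, and $\underline{\Hom}=\Hom/\PHom$. An element of $\PHom(L,N)$ extends to $\fP(L)$. Therefore
\begin{equation}\label{eq:phom}
\text{$\fP(L)$ occurs exactly $\dim\PHom(L,N)$ times as a summand of $N$.}
\end{equation}
The duality adjunctions preserve $\PHom$, because the projective modules form a tensor ideal.

\subsection{The products of two simple modules}
The results of \cite[\S4]{PV} read
\begin{equation}\label{eq:two}
\begin{aligned}
E\ot F&\simeq\one\oplus\fL(\tau_1)\oplus\fL(\tau_2),&X\ot X&\simeq\one\oplus\fA\oplus\fL(\tau_1)\oplus\fL(\tau_2),\\
E\ot E&\simeq\fB\oplus\fL(\e'),&X\ot E&\simeq\fC\oplus\fL(p),\\
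F\ot F&\simeq\fB^*\oplus\fL(\e'),&X\ot F&\simeq\fC^*\oplus\fL(p).
\end{aligned}
\end{equation}
The modules $\fA$, $\fB$, $\fC$ have simple head and simple socle, and their layers are
\begin{equation}\label{eq:ABC}
\begin{gathered}
\fA=(X\mid[3]\one\oplus zE\oplus zF\mid X),\\
\fB=(X\mid[3]\one\oplus zE\mid X),\qquad\fC=(F\mid zX\mid F).
\end{gathered}
\end{equation}
From \cite[Proposition 5.6]{PV} we need
\begin{equation}\label{eq:sp}
\begin{gathered}
\fL(\e')\ot E\simeq\fP(F),\qquad\fL(\e')\ot F\simeq\fP(E),\\
\fL(p)\ot E\simeq\fP(X)\oplus z\fL(p)\oplus\fL(\tau_1)\oplus\fL(\tau_2).
\end{gathered}
\end{equation}

\subsection{A homology functor}
Put $x=x_\sigma$, $y=y_\sigma$ and
\[
\kappa=xy+yx=1+\sigma(\delta_\sigma-\delta_e).
\]
For a module $N$, the graded space $\cH(N)=\ker x/\operatorname{im}x$ carries an action of $\sigma$.

\begin{lema}\label{le:H}
The functor $\cH$ commutes with tensor products and vanishes on projective modules. The graded dimensions of $\cH(\one)$, $\cH(E)$, $\cH(F)$, $\cH(X)$ are $1$, $t$, $t^{-1}$, $z$. For these four modules $L$, the element $\sigma$ acts on $\cH(L)$ by $(-1)^{|L|}$.
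\end{lema}

\begin{proof}
The element $x$ is an odd differential for the $\Z/2$-grading defined by $\sigma$, and $\Delta(x)=x\ot1+\sigma\ot x$. So the K\"unneth formula applies. Projective modules restrict to projective modules over the Sweedler Hopf subalgebra generated by $\sigma$ and $x$, and hence they are acyclic.

The operator $\kappa$ is diagonalizable, commutes with $x$ and is null-homotopic. Thus $\cH(N)$ is the homology of
\[
\ker\kappa=\{u\in\delta_eN\mid\sigma u=u\}\oplus\{u\in\delta_\sigma N\mid\sigma u=-u\}.
\]
The differential maps each summand into the other. For each of the four simple modules one summand is zero, and the other can be read from the character.
\end{proof}

\section{Hermitian forms}\label{sec:forms}

\subsection{An anti-involution}

\begin{lema}
There is an antilinear anti-involution $\dagger$ of the algebra $\D$ with
\[
g^\dagger=g^{-1},\qquad\delta_g^\dagger=\delta_{g^{-1}},\qquad x_a^\dagger=ay_a,\qquad y_a^\dagger=x_aa.
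\]
It sends $x_{top}$ to a non-zero multiple of $y_{top}$.
\end{lema}

\begin{proof}
The assignment is involutive on the generators, and it respects the relations of $\DSn$ and the commutation rules with $g$ and $\delta_h$. The quadratic relations are preserved because
\[
(x_ax_b)^\dagger=-ba\,y_{aba}y_a,\qquad(y_ay_b)^\dagger=-x_bx_{bab}\,ba,
\]
and $(aba)a=b(bab)=ab$. For \eqref{eq:rel2}, put $c=aba$, so that $ac=ba$. Then
\begin{align*}
(y_cx_a+x_ay_b)^\dagger&=ba\,(y_{cac}x_c+x_cy_a)=\delta_{a,b}-af_{a,c}\\
&=\delta_{a,b}-f_{a,b}\,a=(\delta_{a,b}-af_{b,a})^\dagger.
\end{align*}
The last claim holds since the product of the indices of $x_{top}$ is $e$.
\end{proof}

A \emph{Hermitian module} over $\D$ or $\DSn$ is a module with a non-degenerate Hermitian form such that $\la du,u'\ra=\la u,d^\dagger u'\ra$ and distinct $\Z$-degrees are orthogonal. Notice that the form pairs the $\Sn_3$-degrees $g$ and $g^{-1}$. A submodule is \emph{isotropic} if the form vanishes on it. A Hermitian module is \emph{hyperbolic} if it is the direct sum of two isotropic submodules.

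\begin{lema}\label{le:product}
If $N$ and $N'$ are Hermitian modules, then so is $N\ot N'$ with
\[
\la u\ot w,u'\ot w'\ra=\la u,u'\ra\la gw,w'\ra\qquad\text{for }u\in\delta_gN.
\]
This product of forms is associative.
\end{lema}

\begin{proof}
The form is non-degenerate, Hermitian and $\Sn_3$-invariant, and it pairs inverse $\Sn_3$-degrees. For $u\in\delta_gN$ and $u'\in\delta_hN$ we have
\begin{align*}
\la x_a(u\ot w),u'\ot w'\ra&=\la x_au,u'\ra\la agw,w'\ra+\la au,u'\ra\la aga\,x_aw,w'\ra,\\
\la u\ot w,ay_a(u'\ot w')\ra&=\la u,ay_au'\ra\la gw,aw'\ra+\la u,au'\ra\la gw,ah^{-1}y_ahw'\ra.
\end{align*}
The first terms agree. The second terms vanish unless $h^{-1}=aga$, in which case both equal $\la au,u'\ra\la x_aw,hw'\ra$. Invariance under $y_a$ follows by Hermitian symmetry. In a triple product whose first two entries have $\Sn_3$-degrees $g$ and $h$, both bracketings twist the second entry by $g$ and the third by $gh$.
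\end{proof}

\begin{lema}\label{le:orth}
A Hermitian module is an orthogonal sum of indecomposable modules and hyperbolic modules. Two Hermitian structures on an indecomposable module $N$ have the same signature on each $N^\pi$, up to sign.
\end{lema}

The forms on $N^\pi$ are those induced on the multiplicity spaces, see \S\ref{subsec:sig}.

\begin{proof}
Suppose that $N$ has no proper orthogonal decomposition. The generalized eigenspaces of a self-adjoint endomorphism for eigenvalues $\alpha$ and $\beta$ are orthogonal unless $\beta=\overline\alpha$. So $N$ is hyperbolic if a non-real eigenvalue ever occurs. Otherwise, every self-adjoint endomorphism is a scalar plus a nilpotent. This condition is Zariski closed, and the self-adjoint elements are a real form of $\End N$. Hence $\End N$ is local.

Two forms on an indecomposable module differ by a self-adjoint automorphism, which has a single, real, eigenvalue. After a change of sign this eigenvalue is positive. The segment joining the two forms then consists of non-degenerate forms.
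\end{proof}

\subsection{Signature characters}\label{subsec:sig}
We fix positive definite invariant forms on $\e$, $\e'$ and $\rho$. On $p$ and $v$ we declare the bases $\mm{a}$ orthonormal. On $\tau$ we let $\mm{\gamma}$ and $\mm{\gamma^{-1}}$ pair to $1$. The weights $\tau_1$ and $\tau_2$ are always isotropic: the isometry $\gamma$ has different eigenvalues on their $\Sn_3$-degrees $\gamma$ and $\gamma^{-1}$.

Thus a Hermitian module $N$ is, over $\DSn$, the orthogonal sum of a hyperbolic module and of the spaces $N_\lambda\ot\lambda$ with $\lambda\neq\tau_1,\tau_2$. Each such $N_\lambda$ inherits a non-degenerate Hermitian form. We set
\[
\sig N=\sum_{\lambda\neq\tau_1,\tau_2}\ \sum_i\operatorname{signature}\bigl(N_\lambda(i)\bigr)\,\lambda\,t^i,
\]
where the signature is the positive index minus the negative index. A product with a hyperbolic factor is hyperbolic. Therefore $\sig(N\ot N')=\sig N*\sig N'$ for the associative product $\lambda*\mu=\sig(\lambda\ot\mu)$, whose unit is $\e$. The values that we need are listed in Table \ref{tab:sig} and computed in the appendix.

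\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
$\lambda\backslash\mu$ & $\rho$ & $\tau$ & $p$ & $v$\\ \hline
$\rho$ & $\e+\e'+\rho$ & $0$ & $p+v$ & $p+v$\\
$\tau$ & $0$ & $\e-\e'+\tau$ & $p-v$ & $v-p$\\
$p$ & $p-v$ & $p+v$ & $\e+\rho+\tau$ & $-\e'-\rho+\tau$\\
$v$ & $v-p$ & $p+v$ & $\e'+\rho-\tau$ & $-\e-\rho-\tau$
\end{tabular}
\medskip
\caption{The products $\lambda*\mu$.}\label{tab:sig}
\end{table}

The antilinear dual of a module is again a module via $\dagger$, with the same $\Z$-degrees. Comparing highest weights, this duality fixes every simple module except $\fL(\tau_1)$ and $\fL(\tau_2)$, which it exchanges. So the other six have a Hermitian structure, unique up to a real scalar, and $N_\pr$ is an orthogonal summand of any Hermitian module $N$.

A simple submodule $U\subseteq N$ is either an orthogonal summand or isotropic, and in the second case $\sig N=\sig(U^\perp/U)$. By induction,
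\begin{equation}\label{eq:dev}
\sig N=\sum_Ln_L\sig L,
\end{equation}
where $L$ runs over those six simple modules. The coefficients of $n_L\in\Z[t,t^{-1}]$ are bounded in absolute value by those of the graded composition multiplicity $[N:L]$.

\begin{lema}\label{le:signs}
The forms on the simple modules can be normalized so that
\[
\sig\one=\e,\quad\sig E=\rho t-p+\tau t^{-1},\quad\sig F=\tau t+p+\rho t^{-1},\quad\sig X=zv.
\]
With this normalization, which we keep from now on, the following hold.
\begin{enumerate}
\item[(i)] $(X\ot X)_\pr^0$ is negative definite.
\item[(ii)] $(X\ot L)_\pr^1$ and $(L\ot X)_\pr^1$ are positive definite for $L=\one,E,F$.
\item[(iii)] Let $L\in\{E,F,X\}$. Then $\fP(L)^{|L|}$ has dimension $14$, and its negative index is at least $4$ for every Hermitian structure on $\fP(L)$.
\end{enumerate}
\end{lema}

\begin{proof}
Normalize the forms so that the highest weights have sign $+$. We have
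\[
\la xu,xu\ra=\la u,\sigma\kappa u\ra\ \text{ if }yu=0,\qquad\la yu,yu\ra=-\la u,\sigma\kappa u\ra\ \text{ if }xu=0.
\]
Moreover, $\sigma\kappa u=-2u$ if $u\in\rho$ and $\sigma u=-u$, while $\sigma\kappa\mm{\gamma}=\mm{\gamma^{-1}}$ in $\tau$. Applying this to the highest and lowest weights gives $\sig E$ and $\sig F$.

Write $\sig X=v(t+\eta t^{-1})$ with $\eta=\pm1$. Then
\[
\sig(X\ot X)=-(\e+\rho+\tau)(t^2+2\eta+t^{-2}).
\]
By \eqref{eq:two} and \eqref{eq:dev}, the coefficients of $\rho$ and $\tau$ are $n_Et+n_Ft^{-1}$ and $n_Et^{-1}+n_Ft$. They are equal, so $n_E=n_F$ and both are divisible by $z$. Hence $\eta=1$. Now $(\one\oplus\fA)^0$ has dimension $12$ and signature $-12$, which proves (i).

(ii) Let $L=E$ or $F$. The principal component of either product is $\fC$ or $\fC^*$. Its socle is isotropic, so its signature character is $(\alpha t+\beta t^{-1})\sig X$ for some integers $\alpha,\beta$. By Table \ref{tab:sig}, both $vt^2$ and $vt^{-2}$ have coefficient $1$ in $\sig X*\sig L$ and in $\sig L*\sig X$. The only weight of $\fL(p)$ in degrees $\pm2$ is $p$. Thus $\alpha=\beta=1$, and the space in question has dimension $4$ and signature $4$.

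(iii) The dimensions follow from \eqref{eq:P}. By Lemma \ref{le:orth}, it suffices to find one form of signature $\pm6$ in each case. We compute at $t=1$. First,
\[
\sig(E\ot E)=3\e+2\rho+2\tau-4p.
\]
As $\e,\rho,\tau,v$ are not weights of $\fL(\e')$, \eqref{eq:dev} gives $\sig\fB=3\e+2\sig E$ and $\sig\fL(\e')=-2p$. Then \eqref{eq:sp} provides forms with
\[
\sig\fP(F)=-4p+2(\e+\rho+\tau),\qquad\sig\fP(E)=-4p-2(\e+\rho+\tau).
\]
Next, by (ii), $\sig\fL(p)=2v*\sig E-4v=-2v*p$, which does not involve $v$. So, by \eqref{eq:sp}, $\fP(X)^1$ has a form whose signature is the coefficient of $v$ in
\[
-2v*(p*\sig E)=-2v*(2p-\e-\rho-\tau).
\]
This coefficient is $6$.
\end{proof}

\subsection{Polarized modules}

\begin{definition}
An indecomposable module $Y$ in the principal block is \emph{polarized of parity $\pi$} if it has a Hermitian structure for which $Y^\pi$ is non-zero and positive definite.
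\end{definition}

A simple module $Y$ in the principal block is polarized of parity $|Y|$. In this case we put $Y_\out=0$ and $Y_\md=Y$.

\begin{lema}\label{le:structure}
Let $Y$ be polarized of parity $\pi$ and not simple.
\begin{enumerate}
\item[(i)] $Y_\out:=\soc Y$ is the largest submodule $U$ with $U^\pi=0$. It is isotropic, it is isomorphic to the head of $Y$, and $Y_\out^\perp=\rad Y$.
\item[(ii)] $Y_\md:=\rad Y/\soc Y$ is an orthogonal sum of simple modules of parity $\pi$ with their normalized forms.
\item[(iii)] The radical and socle filtrations of $Y$ both have layers $Y_\out$, $Y_\md$, $Y_\out$. The module $Y$ is not projective.
\end{enumerate}
\end{lema}

\begin{proof}
No simple submodule splits off, so each one is isotropic and therefore has parity $\pi+1$. Conversely, a submodule with $U^\pi=0$ is semisimple by \eqref{eq:ss}. Taking orthogonals reverses the lattice of submodules. Hence $(\soc Y)^\perp=\rad Y\supseteq\soc Y$, and the head is the antilinear dual of the socle. This proves (i).

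The module $Y_\md$ is Hermitian and $Y_\md^\pi=Y^\pi$. By (i), all its simple submodules have parity $\pi$. They are not isotropic, so they split off orthogonally, and (ii) follows by induction.

By (i), the socle of $Y/\soc Y$ has parity $\pi$, so it equals $Y_\md$. Taking orthogonals gives the radical filtration. Finally, a projective $Y$ would have simple head, and then just two composition factors with the parity of the head. This contradicts \eqref{eq:P}.
\end{proof}

\section{Tensoring polarized modules by simple modules}\label{sec:step}

We call \emph{admissible} the five pairs $(S,L)$ in the following table.
\[
\begin{array}{c|ccccc}
(S,L)&(X,X)&(E,X)&(F,X)&(E,E)&(F,F)\\ \hline
S'&X&F&E&X&X\\
G&\fA&\fC^*&\fC&\fC^*&\fC
\end{array}
\]
Here $S'$ is the socle of the non-simple indecomposable summand of $S\ot L$, and $G$ is the non-simple indecomposable summand of $S'\ot L^*$. Thus $(S'\ot L^*)_\pr$ is $G$, except in the first column, where it is $G\oplus\one$. The head and the socle of $G$ are isomorphic to $S$. We also call $(S[i],L)$ admissible, with $S[i]'=S'[i]$.

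The inductive step is the following statement.

\begin{prop}\label{prop:step}
Let $Y$ be polarized of parity $\pi$. Let $L=X$ if $\pi=0$, and $L\in\{E,F,X\}$ if $\pi=1$. Decompose $Y_\out$ into simple modules, and let $S_1,\dots,S_\ell$ be those for which $(S_i,L)$ is admissible. Then
\[
(Y\ot L)_\pr\simeq\fP(S_1')\oplus\dots\oplus\fP(S_\ell')\oplus Z,
\]
where each indecomposable summand of $Z$ is either polarized of parity $\pi+|L|$ or simple of the opposite parity.
\end{prop}

Two lemmas will produce the projective summands. We first record that, by Lemmas \ref{le:signs} and \ref{le:structure},
\begin{equation}\label{eq:def}
(Y_\md\ot L)_\pr^{\pi+|L|}\ \text{ is definite.}
\end{equation}

\begin{lema}\label{le:cyclic}
Let $(S,L)$ be admissible, and let $K$ be a non-simple polarized module with head $S$. Then $\fP(S')$ is a direct summand of $K\ot L$.
\end{lema}

\begin{proof}
We may assume that $S$ is not shifted. The parity of $K$ is $\pi=|S|+1$, and $|S'|=\pi+|L|$. Put $N=(K\ot L)_\pr$ and let $\mu$ be the lowest weight of $S'$.

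\emph{Step 1: a Verma module mapping to $K$.} Suppose that $K$ vanishes in all degrees $\geq2$. Then a weight of $K(1)$ mapping onto the highest weight of the head generates $K$, so $K$ is a quotient of a shifted Verma module. This is impossible: $S$ occurs twice in $K$, whereas the graded composition factors in \eqref{eq:verma} have multiplicity one.

So the top component $K(j)$ has $j\geq2$. Choose a weight $\lambda\subseteq K(j)$. It is the highest weight of a summand of $K_\md$. Hence $\lambda\in\{\e,\rho,\tau\}$ if $S=X$, and $\lambda=v$ otherwise. The submodule that it generates contains $\soc K\simeq S$, so $S$ is a composition factor of $\fM(\lambda)[j-2]$. By \eqref{eq:verma}, $j=2$.

Let $R$ be the kernel of the resulting map $\fM(\lambda)\to K$. Again by \eqref{eq:verma}, neither $S$ nor the unshifted module $\one$ is a composition factor of $R$. Since $G$ has head $S$, we get
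\begin{equation}\label{eq:R}
\Hom(S',R\ot L)\simeq\Hom(S'\ot L^*,R)=0.
\end{equation}

\emph{Step 2: a Verma submodule of $N$.} The top component of $\fM(\lambda)\ot L$ is $\lambda\ot L(1)$, in degree $3$. It contains $\mu$. Indeed, for the five admissible pairs this says that
\[
v\subseteq\lambda\ot v,\quad\rho\subseteq v\ot v,\quad\tau\subseteq v\ot v,\quad v\subseteq v\ot\rho,\quad v\subseteq v\ot\tau.
\]
The module $\fM(\lambda)\ot L$ is projective over $\BV(V)\#\DSn$, hence free over $\BV(V)$. So $x_{top}$ is injective on its top component, and $\mu$ generates a submodule isomorphic to $\fM(\mu)[1]$. The socle of this submodule is $S'$. By \eqref{eq:R} it meets $R\ot L$ trivially, so it embeds in $N$. In particular,
\[
x_{top}:N_\mu(3)\longrightarrow N_\mu(-1)\quad\text{is non-zero.}
\]

\emph{Step 3: positivity.} Since $S\ot L$ vanishes in degree $3$, the space $N(3)$ is isometric to $(K_\md\ot L)_\pr(3)$. Hence $N_\mu(3)$ is definite by \eqref{eq:def}. By Step 2 there is $w\in N_\mu(-1)$ with $u=x_{top}^\dagger w\neq0$. Then $\la x_{top}u,w\ra=\la u,u\ra\neq0$, and therefore $x_{top}y_{top}w\neq0$.

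The element $w$ defines a morphism to $N$ from the projective module $\D\ot_{\DSn}\mu[-1]$. In the latter, $y_{top}\ot\mu$ generates a copy of $\fM(\mu)[1]$, so $x_{top}y_{top}\ot\mu$ generates a copy of $S'$. We have just seen that the morphism does not kill this copy. Thus $\PHom(S',N)\neq0$, and \eqref{eq:phom} applies.
\end{proof}

\begin{lema}\label{le:split}
In the setting of Proposition \ref{prop:step}, $\bigoplus_i\fP(S_i')$ is a direct summand of $Y\ot L$.
\end{lema}

\begin{proof}
For fixed $L$ the assignment $S\mapsto S'$ is injective. So let $(S,L)$ be admissible, and suppose that $S$ occurs $h>0$ times in $Y_\out$. After a shift we may assume that $S$ is as in the table. By \eqref{eq:phom} and adjunction, it suffices to prove that $\dim\PHom(G,Y)\geq h$.

Embed $G$ in its injective hull $\fP(S)$. It lies in the radical, and $\PHom(G,Y)$ is the image of the restriction map
\[
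\Hom(\fP(S),Y)\longrightarrow\Hom(G,Y).
\]
The source has dimension $2h$, and its subspace $\Hom(\fP(S),Y_\out)$ has dimension $h$. We claim that the kernel lies in this subspace, which will prove the lemma.

Suppose that $\varphi:\fP(S)\to Y$ kills $G$ and that its image $U$ is not contained in $Y_\out$. Then $U^\pi\neq0$ by Lemma \ref{le:structure}. Consider the Hermitian module $K=U/(U\cap U^\perp)$. It satisfies $K^\pi=U^\pi$, because $Y^\pi$ is definite. Its head is $S$, which has parity $\pi+1$. So $K$ is polarized and not simple.

The space $\Hom(\fP(S),K)$ has dimension $2$. It is spanned by the map induced by $\varphi$ and by the map onto $\soc K$. Both kill $G$, so $\PHom(G,K)=0$. Also $\Hom(\one,K)=0$ when $S=X$. Hence
\[
\PHom(S',K\ot L)\simeq\PHom(S'\ot L^*,K)=0,
\]
contrary to Lemma \ref{le:cyclic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $\pi'=\pi+|L|$ and $N=(Y\ot L)_\pr$. The submodule $U=(Y_\out\ot L)_\pr$ is isotropic, and $U^\perp/U\simeq(Y_\md\ot L)_\pr$. Changing the sign of the form if necessary, we may assume by \eqref{eq:def} that $(U^\perp/U)^{\pi'}$ is positive definite. The negative index of $N^{\pi'}$ is then $\dim U^{\pi'}$.

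Let $S$ be a simple summand of $Y_\out$. If $(S,L)$ is admissible, then $(S\ot L)_\pr$ has exactly two composition factors of parity $\pi'$, both isomorphic to $S'$. They contribute $4$ to $\dim U^{\pi'}$. Otherwise $(S\ot L)_\pr$ is simple of parity $\pi'+1$ and contributes nothing. Hence the negative index of $N^{\pi'}$ is $4\ell$.

Now decompose $N$ as in Lemma \ref{le:orth}. By Lemma \ref{le:split} and the Krull--Schmidt theorem, the $\ell$ modules $\fP(S_i')$ are distributed among the orthogonal summands. By Lemma \ref{le:signs}(iii), each of them contributes at least $4$ to the negative index if it is itself one of these summands. It contributes $7$ if it lies in a hyperbolic summand, where the negative index is half the dimension.

It follows that each $\fP(S_i')$ is an orthogonal summand and that their orthogonal complement $Z$ has $Z^{\pi'}$ positive definite. The remaining hyperbolic summands have no composition factors of parity $\pi'$. We conclude by \eqref{eq:ss}.
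\end{proof}

A \emph{word} is a tensor product of copies of $E$, $F$ and $X$. Its parity is that of the number of factors $X$.

\begin{prop}\label{prop:words}
Every non-projective indecomposable summand of a word of parity $\pi$ is polarized of parity $\pi$.
\end{prop}

\begin{proof}
If $W$ is a word of parity $\pi$, then $\sigma$ acts on $\cH(W)$ by $(-1)^\pi$. By Lemma \ref{le:H}, $W$ has no simple summand of parity $\pi+1$. So the second alternative in Proposition \ref{prop:step} never occurs for summands of words.

Suppose that $W$ has a factor $X$. Using the braiding, reorder it as $X\ot E^{\ot i}\ot F^{\ot j}\ot X^{\ot m}$, and apply Proposition \ref{prop:step} to one factor at a time. If $W$ has no factor $X$, use that it is a summand of $W\ot X\ot X$.
\end{proof}

\section{The indecomposable summands}\label{sec:summands}

\subsection{The modules $\fT(m,n)$}

\begin{lema}\label{le:schur}
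Let $Y$ and $Y'$ be non-projective indecomposable summands of words of the same parity. Then $\dim\underline{\Hom}(Y,Y')$ is $1$ if $Y\simeq Y'$, and $0$ otherwise. Moreover, $\cH(Y)\neq0$ and the quantum dimension of $Y$ is non-zero.
\end{lema}

\begin{proof}
The module $N=Y'\ot Y^*$ is a summand of an even word. By Proposition \ref{prop:words} and Lemma \ref{le:structure}, an indecomposable summand of $N$ is projective, or simple, or has socle of parity $1$. Hence the dimension of $\underline{\Hom}(Y,Y')\simeq\underline{\Hom}(\one,N)$ is the number of summands of $N$ isomorphic to $\one$.

We now argue as in \cite{BC}. This number is the rank of the composition pairing between $\Hom(\one,N)$ and $\Hom(N,\one)$. By adjunction, this pairing sends $(f,g)\in\Hom(Y,Y')\times\Hom(Y',Y)$ to the quantum trace of $gf$. Nilpotent endomorphisms have trace zero and $\End Y$ is local. So the rank is at most $1$, and it is $0$ unless $Y\simeq Y'$.

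Since $Y$ is not projective, $\underline{\Hom}(Y,Y)\neq0$. Thus the identity of $Y$ has non-zero trace and $\one$ is a summand of $Y\ot Y^*$. The latter implies $\cH(Y)\neq0$.
\end{proof}

\begin{prop}\label{prop:Ainfty}
The non-projective indecomposable summands of the tensor powers of $X$ form a sequence $\fT(m,0)$, $m\geq0$, with $\fT(0,0)=\one$ and $\fT(1,0)=X$. For $m\geq1$ we have, up to a projective summand,
\[
\fT(m,0)\ot X\simeq\fT(m-1,0)\oplus\fT(m+1,0).
\]
\end{prop}

\begin{proof}
Form a graph whose vertices are the isomorphism classes of these summands. The number of edges from $Y$ to $Y'$ is the multiplicity of $Y'$ as a summand of $Y\ot X$. The graph is locally finite and connected. It is bipartite according to the action of $\sigma$ on $\cH(Y)\neq0$. By Lemma \ref{le:schur}, the number of edges between vertices of opposite parity is
\[
\dim\underline{\Hom}(Y',Y\ot X)=\dim\underline{\Hom}(Y'\ot X,Y),
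\]
so it is symmetric in $Y$ and $Y'$. The graph is infinite, since $\cH(X^{\ot m})$ is non-zero in degree $m$ for every $m$.

The function $d(Y)=\dim\cH(Y)$ is positive, and it is additive: the sum of its values on the neighbours of $Y$ is $2d(Y)$. By \cite{HPR}, an infinite, connected, locally finite graph without loops which has a positive additive function is $A_\infty$, $D_\infty$ or $A_\infty^\infty$. By \eqref{eq:two}, the vertex $\one$ has valency one and its neighbour $X$ has valency two. So the graph is $A_\infty$, with end vertex $\one$.
\end{proof}

\begin{definition}
$\fT(m,n)$ is the non-projective part of $\fT(m,0)\ot E^{\ot n}$, where $E^{\ot n}$ means $F^{\ot(-n)}$ for $n<0$.
\end{definition}

By \eqref{eq:two}, tensoring with $E$ and with $F$ are inverse autoequivalences of the stable category. Hence $\fT(m,n)$ is indecomposable. It is polarized of parity $m$ by Proposition \ref{prop:words}.

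Let $U_m$ be the Chebyshev polynomial defined by $U_m(z)=[m+1]$. In the Green ring modulo projective modules, $\fT(m,n)$ equals $U_m(X)E^n$. This ring is free on the non-projective indecomposable modules. So the usual identities for the characters of $SL_2$ prove Theorem \ref{teo:main}(a), and they prove (c) for some projective module $\Pi$.

\subsection{The layers}
Let $\cR$ be the free $\Z[t^{\pm1},q]$-module with basis $1,E,F,X$. We equip it with the commutative, non-associative, bilinear product with unit $1$ given by
\begin{equation}\label{eq:formal}
\begin{aligned}
E\cdot F&=1,&X\cdot X&=qX+z^2+zE+zF,\\
E\cdot E&=qX+[3]+zE,&X\cdot E&=qF+zX,\\
F\cdot F&=qX+[3]+zF,&X\cdot F&=qE+zX.
\end{aligned}
\end{equation}
We also set
\begin{align*}
P_\one&=q^2-1+[5]+q[3]X+zE+zF,&P_E&=(q^2-1)E+qzX+[3]F+z,\\
P_X&=(q^2+[3])X+q([3]+zE+zF),&P_F&=(q^2-1)F+qzX+[3]E+z.
\end{align*}
At $q=2$, the module $\cR$ becomes the Grothendieck group of the principal block. By \eqref{eq:two} and \eqref{eq:ABC} the product becomes $(N\ot N')_\pr$, and by \eqref{eq:P} the element $P_L$ becomes the class of $\fP(L)$.

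Give $q^jL$ the parity $j+|L|$. The product respects parity and the $P_L$ are homogeneous. We call an element \emph{reduced} if its degree in $q$ is at most one. A reduced element of given parity is determined by its value at $q=2$. Since $P_L$ has leading term $q^2L$, every element of $\cR$ is uniquely the sum of a $\Z[t^{\pm1},q]$-combination of the $P_L$ and a reduced element, its \emph{remainder}. To a polarized module $Y$ we attach the reduced element
\[
[Y]=q\,Y_\out+Y_\md.
\]
It has the parity of $Y$, and at $q=2$ it is the class of $Y$.

Consider the four $\Z[t^{\pm1}]$-linear maps $\chi$ from $\cR$ to an algebraic closure of $\mathbb{Q}(t)$ defined by the substitutions
\[
(q,E,F,X)\mapsto(-z,\,t^{\eta},\,t^{-\eta},\,z)\quad\text{and}\quad(q,E,F,X)\mapsto\bigl((1-\eta z)\omega_\eta,\,\eta,\,\eta,\,\omega_\eta\bigr),
\]
where $\eta=\pm1$ and $\omega_\eta$ is a fixed square root of $2+\eta z$.

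\begin{lema}\label{le:chi}
The four maps $\chi$ are multiplicative and vanish on the $P_L$. A reduced element of given parity is determined by its four values. Moreover,
\begin{equation}\label{eq:chi}
\chi[\fT(m,n)]=U_m(\chi X)\,(\chi E)^n.
\end{equation}
\end{lema}

\begin{proof}
The first claim is checked by substituting in \eqref{eq:formal} and in the $P_L$, using $[3]=z^2-1$ and $[5]=z^4-3z^2+1$.

Regard the elements of $\cR$ as functions on the set of these four maps. Then $F=E^{-1}$ and
\[
qX=E^2-[3]-zE,\quad qF=X(E-z),\quad qE=X(E^{-1}-z),\quad q=X(E^2-zE).
\]
The function $E$ takes four distinct values, so $E^{-1},1,E,E^2$ are linearly independent, and $X$ never vanishes. Hence $1,E,F,qX$ are linearly independent, and so are $X,q,qE,qF$. This is the second claim.

Let $Y$ be a summand of a word, with $Y$ and $L$ as in Proposition \ref{prop:step}. The element $[Y]\cdot L$ has degree at most $2$ in $q$, and the coefficient of $q^2$ is $\sum_iS_i'$. So its remainder is $[Y]\cdot L-\sum_iP_{S_i'}$, where $P_{S[j]}=t^jP_S$. Let $Z_j$ be the non-projective indecomposable summands of $Y\ot L$. By Proposition \ref{prop:step}, the remainder agrees with $\sum_j[Z_j]$ at $q=2$. Both are reduced of the same parity, so they are equal. Thus
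\[
\chi[Y]\,\chi(L)=\sum_j\chi[Z_j].
\]
Starting from $Y=X$ and taking $L=E,F$, we get \eqref{eq:chi} for $m=1$. Taking $Y=\fT(0,n)$ and $L=X$ gives the case $m=0$, because $\chi X\neq0$. The remaining cases follow by induction on $m$ with $L=X$.
\end{proof}

By the lemma, for all indices,
\begin{equation}\label{eq:rem}
\text{the remainder of }[\fT(m,n)]\cdot[\fT(m',n')]\text{ is }\sum_{l=0}^{\min(m,m')}[\fT(m+m'-2l,n+n')].
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:main}(b)]
In view of Lemma \ref{le:structure}, we have to compute the graded multiplicity $c_L=c_L(m,n)$ of each simple module $L$ in $\fT_\out\oplus\fT_\md$.

Let $m=2k-1$. We have $U_m(\omega_\eta)/\omega_\eta=U_{k-1}(\eta z)=\eta^{k-1}[k]$. Dividing \eqref{eq:chi} by $\chi X$ gives, for $\eta=\pm1$,
\begin{align*}
c_X-c_\one-t^\eta c_E-t^{-\eta}c_F&=[2k]\,t^{\eta n}/z,\\
c_X+(1-\eta z)\bigl(c_\one+\eta(c_E+c_F)\bigr)&=\eta^{n+k-1}[k].
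\end{align*}
With $s=c_E+c_F$, these equations imply
\begin{gather*}
c_X-c_\one-\frac{zs}{2}=\frac{[k](t^k+t^{-k})(t^n+t^{-n})}{2z},\\
c_X+c_\one-zs=(1-\nu)[k],\qquad s-zc_\one=\nu[k].
\end{gather*}
Eliminating $c_X$ and $s$ yields $c_\one=r_{m,n}$.

The other multiplicities follow from \eqref{eq:rem}. For $m$ even, the coefficient of $q\cdot1$ in the remainder of $[\fT(m,n)]\cdot X$ is $c_X$. Hence $c_X=r_{m-1,n}+r_{m+1,n}=r_{m,n}$, where $r_{-1,n}=0$. Finally, the remainder of $[\fT(m,n)]\cdot E$ gives
\begin{align*}
(c_\one,c_E,c_F)(m,n+1)&=(c_F,\ c_\one,\ c_X-zc_E)(m,n)&&\text{for $m$ odd},\\
(c_X,c_F,c_E)(m,n+1)&=(c_E,\ c_X,\ c_\one+zc_E-[3]c_X)(m,n)&&\text{for $m$ even}.
\end{align*}
These are the stated formulas.

In particular, the graded dimension of $\fT(m,n)$ is invariant under $t\mapsto t^{-1}$. So two of these modules which are isomorphic as ungraded modules are isomorphic as graded modules. The graded dimension $t^n[m+1]$ of $\cH(\fT(m,n))$ determines $(m,n)$. Hence the $\fT(m,n)$ are pairwise non-isomorphic, and only the four listed ones are simple.
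\end{proof}

\begin{obs}\label{obs:dim}
The value of $r_{2k-1,n}$ at $t=1$ is $k(n^2+k^2-1-\nu)/4$. Therefore
\begin{align*}
\dim\fT(2k-1,n)&=k\bigl(15(n^2+k^2)-5+9\nu\bigr),\\
\dim\fT(2k,n)&=9(2k+1)(n^2+k^2+k)-k-2+3\nu.
\end{align*}
We also see that $\fT(m,n)_\out$ is simple only for $(m,n)=(2,0)$, $(0,\pm2)$ and $(1,\pm1)$, that is, for $\fA$, $\fB$, $\fB^*$, $\fC$ and $\fC^*$.
\end{obs}

\subsection{The projective summands}
The next result completes the proof of Theorem \ref{teo:main}(c).

\begin{prop}\label{prop:Pi}
Put $c_L=c_L(m,n)$ and $d_L=c_L(m',n')$. The graded multiplicities of the non-simple indecomposable projective modules in $\fT(m,n)\ot\fT(m',n')$ are as follows.
\begin{enumerate}
\item[(i)] If $m$ and $m'$ are even, then
\begin{align*}
\Pi_\pr={}&c_Xd_X\,\fP(\one)\oplus2c_Xd_X\,\fP(X)\\
&\oplus(c_Xd_F+c_Fd_X)\fP(E)\oplus(c_Xd_E+c_Ed_X)\fP(F).
\end{align*}
\item[(ii)] If $m$ is even and $m'$ is odd, then
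\begin{align*}
\Pi_\pr={}&(c_Xd_\one+c_Xd_X+c_Ed_E+c_Fd_F)\fP(X)\\
&\oplus2c_Xd_F\,\fP(E)\oplus2c_Xd_E\,\fP(F).
\end{align*}
\item[(iii)] If $m$ and $m'$ are odd, then
\begin{align*}
\Pi_\pr={}&(c_\one d_\one+c_Ed_F+c_Fd_E)\fP(\one)\oplus2(c_Ed_E+c_Fd_F)\fP(X)\\
&\oplus(c_\one d_E+c_Ed_\one+c_Xd_F+c_Fd_X-zc_Fd_F)\fP(E)\\
&\oplus(c_\one d_F+c_Fd_\one+c_Xd_E+c_Ed_X-zc_Ed_E)\fP(F).
\end{align*}
\end{enumerate}
Let $\hat c_L=[\fT(m,n):L]$, which is $c_L$ if $|L|\equiv m$ and $2c_L$ otherwise, and define $\hat d_L$ likewise. In all cases the complement of $\Pi_\pr$ in $\Pi$ is
\begin{multline*}
(\hat c_E\hat d_E+\hat c_F\hat d_F)\fL(\e')\oplus\bigl(\hat c_X(\hat d_E+\hat d_F)+(\hat c_E+\hat c_F)\hat d_X\bigr)\fL(p)\\
\oplus(\hat c_E\hat d_F+\hat c_F\hat d_E+\hat c_X\hat d_X)\bigl(\fL(\tau_1)\oplus\fL(\tau_2)\bigr).
\end{multline*}
\end{prop}

\begin{proof}
Simple projective composition factors split off, so the last formula follows from \eqref{eq:two}.

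Write $[\fT(m,n)]\cdot[\fT(m',n')]$ as $\sum_L\phi_L(q)P_L$ plus its remainder, and set $q=2$. By \eqref{eq:rem}, $\Pi_\pr$ has class $\sum_L\phi_L(2)\fP(L)$, and this class determines it. The $\phi_L$ depend only on the terms in $q^3$ and $q^2$ of the product. In case (i) these terms are
\[
q^3c_Xd_XX+q^2\bigl(c_Xd_X(z^2+zE+zF)+(c_Xd_F+c_Fd_X)E+(c_Xd_E+c_Ed_X)F\bigr).
\]
In case (ii) they are
\[
q^3c_X(d_FE+d_EF)+q^2\bigl(c_X(d_\one+d_X+zd_E+zd_F)+c_Ed_E+c_Fd_F\bigr)X.
\]
In case (iii) they are
\begin{multline*}
q^2(c_\one+c_EE+c_FF)\cdot(d_\one+d_EE+d_FF)\\
+q^2\bigl((c_Xd_F+c_Fd_X)E+(c_Xd_E+c_Ed_X)F\bigr),
\end{multline*}
with the first product expanded by \eqref{eq:formal}. Remove each term $q^3L$ by subtracting $qP_L$, and then each remaining term $q^2L$ by subtracting $P_L$. This gives (i)--(iii).
\end{proof}

\subsection{The quotient by negligible morphisms}

\begin{proof}[Proof of Theorem \ref{teo:main}(d)]
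Consider the ungraded modules which are direct sums of summands of tensor products of simple modules. Let $\mathcal{T}$ be the quotient of this category by the negligible morphisms. It is a semisimple tensor category, and its simple objects are the indecomposable modules of non-zero quantum dimension \cite{BW,EO}. By Lemma \ref{le:schur}, these are the $\fT(m,n)$.

Let $R$ be the $R$-matrix of $\D$ and $u$ its Drinfeld element. Both $u$ and the involution $\sgn$ implement the square of the antipode, so $\theta=\sgn\cdot u$ is central. It satisfies $\Delta(\theta)=(R_{21}R)^{-1}(\theta\ot\theta)$. It acts by $1$ on $\one$, hence unipotently on the principal block, hence as the identity in $\mathcal{T}$. Therefore the braiding of $\mathcal{T}$ is symmetric, and the associated dimension is the trace of $\sgn$. This trace is $-2$ on $X$ and $1$ on $E$.

Multiply the symmetry of $\fT(m,n)\ot\fT(m',n')$ by $(-1)^{mm'}$. Then $\fT(m,n)$ has dimension $m+1$. In characteristic zero, a symmetric tensor category in which all dimensions are non-negative integers is Tannakian \cite[Th\'eor\`eme 7.1]{De}. So $\mathcal{T}\simeq\operatorname{Rep}\Gamma$, where $\Gamma\subseteq GL_2\times\mathbb{G}_m$ by means of $X$ and $E$. The only one-dimensional summand of $X\ot X$ is $\one$, so $\Gamma\subseteq SL_2\times\mathbb{G}_m$. By the fusion rules, restriction to $\Gamma$ sends the irreducible representations of $SL_2\times\mathbb{G}_m$ bijectively to the $\fT(m,n)$. Hence it is an equivalence.
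\end{proof}

A proper tensor ideal consists of negligible morphisms. Thus the $\fT(m,n)$ remain non-zero, indecomposable and pairwise non-isomorphic in every non-zero quotient, and no such quotient is a fusion category.

\section*{Appendix}

We verify Table \ref{tab:sig} using the formula of Lemma \ref{le:product}. Let $N=\lambda\ot\mu$. The signs of $\e$, $\e'$, $\rho$ are those of the form on $\delta_eN$. The signs of $p$ and $v$ are those of the form on the eigenspaces of $\sigma$ in $\delta_\sigma N$ for the eigenvalues $1$ and $-1$, respectively. The sign of $\tau$ is that of $\la u,\sigma u\ra$ for a $\gamma$-invariant vector $u\in\delta_\gamma N$.

\subsection*{The row $\rho$}
The form is the untwisted product form. It is positive definite for $\mu=\rho,p,v$. Both $\rho\ot\tau$ and $\tau\ot\rho$ are isomorphic to $\tau_1\oplus\tau_2$, so their signature is zero.

\subsection*{The row $\tau$}
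For $\mu=\tau$, the space $\delta_eN$ has a basis $u=\mm{\gamma}\ot\mm{\gamma^{-1}}$, $\sigma u$, with $\la u,u\ra=0$ and $\la u,\sigma u\ra=1$. This gives $\e-\e'$. The vector $u=\mm{\gamma^{-1}}\ot\mm{\gamma^{-1}}$ satisfies $\la u,\sigma u\ra=1$, which gives $\tau$.

For $\mu=p$ or $v$, the space $\delta_\sigma N$ has a basis $u=\mm{\gamma}\ot\mm{\gamma^{-1}\sigma}$, $\sigma u$. We have $\la u,u\ra=0$, and $\la u,\sigma u\ra$ is $1$ for $p$ and $-1$ for $v$. This gives $p-v$ and $v-p$.

\subsection*{The rows $p$ and $v$}
Put $\alpha=1$ if $\lambda=p$ and $\alpha=-1$ if $\lambda=v$.

For $\mu=\rho$, take a unit vector $w$ with $\sigma w=\pm w$. Then $\mm{\sigma}\ot w$ has square norm $\pm1$, and $\sigma$ acts on it by $\pm\alpha$. This gives $\alpha(p-v)$.

For $\mu=\tau$, the vectors $u=\mm{\sigma\gamma^{-1}}\ot\mm{\gamma}$ and $\sigma u$ are an orthonormal basis of $\delta_\sigma N$. This gives $p+v$.

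For $\mu=p$ or $v$, define $\beta=\pm1$ from $\mu$ in the same way as $\alpha$. The vectors $\mm{a}\ot\mm{a}$ are orthogonal of square norm $\beta$. They span $\e\oplus\rho$ if $\alpha=\beta$, and $\e'\oplus\rho$ otherwise. Finally, $u=\sum_{ab=\gamma}\mm{a}\ot\mm{b}$ satisfies $\la u,\sigma u\ra=3\alpha$, so $\tau$ has sign $\alpha$.

\end{document}
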